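# Uniquely sorted permutations avoiding a pattern of length three and a pattern of length four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant made eighteen conjectures on uniquely sorted permutations avoiding one pattern of length three and one of length four, and Mularczyk proved nine. We prove eight of the other nine and disprove the last, giving the correct formula. We then complete the enumeration for all such pairs. Exactly one non-redundant pair, (312, 3241), has a non-algebraic generating function. We solve this case by $q$-series, find its asymptotics, and prove that its generating function is not D-finite. Finally, we prove algebraicity for every subclass of $\mathrm{Av}(132)$ and of $\mathrm{Av}(231)$.

## 1. Introduction

West's stack-sorting map $\mathsf s$ fixes the empty permutation and satisfies $\mathsf s(LmR)=\mathsf s(L)\mathsf s(R)m$, where $m$ is the largest entry. A permutation is *sorted* if it has a preimage under $\mathsf s$, and *uniquely sorted* if it has exactly one. Defant, Engen and Miller [6] proved that a permutation of length $n$ is uniquely sorted if and only if it is sorted and has $(n-1)/2$ descents.

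Given patterns $\sigma,\tau$, let $a_k$ be the number of uniquely sorted permutations of length $2k+1$ avoiding both, and let $A=A_{\sigma,\tau}=\sum_{k\ge0}a_kx^k$. Let $C=\sum C_kx^k=1+xC^2$ be the Catalan series.

### Previous results

Defant [5] counted the uniquely sorted permutations avoiding any set of patterns of length three. He also treated the pairs (312, 1342) and (231, 4132), and conjectured counting sequences for eighteen further pairs. Mularczyk [11] proved nine of these conjectures. The eleven solved pairs are as follows.

| Pairs | Enumeration |
|---|---|
| (312, 1342), (312, 1432), (312, 2431), (312, 3421), (132, 3412), (231, 1423) | $\frac1{2k+1}\binom{3k}k$ |
| (132, 3421), (132, 4312) | $\binom{2k-1}k$ |
| (231, 1432) | little Schröder numbers |
| (231, 4132), (231, 4312) | $A=C(xC(x))$ |

To our knowledge, the other nine conjectures [11, Table 2] have remained open. So has the pair (231, 4123), for which no formula was conjectured.

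One conjecture involves the set $I_k(110,120,210)$ of sequences $(e_1,\dots,e_k)$ with $0\le e_i<i$ in which no entry is preceded by two larger entries. This is class 1953A of Martinez and Savage [10]. Britt and Beaton [4] gave a generating tree for it, and they list it among the classes believed to be non-algebraic and probably not D-finite.

### New results

**Theorem 1.** *The following hold, where $y=xA$. The last column gives the OEIS sequence [13] conjectured by Defant.*

| Pair | Result | Conjecture |
|---|---|---|
| (132, 2341), (132, 4123) | $x=y(1-y)^2/(1-y+y^2)$ | A109081, true |
| (132, 4231) | $A=C(1+x^2C^4)$ | A071725, true |
| (231, 1243) | $a_k=\binom{2k-1}{k}$ for $k\ge1$ | A001700, true |
| (231, 4321) | $A+x=(1+xA)^2$ | A056010, true |
| (312, 2341) | $A=1+xA^2+x^2A^4$ | A006605, true |
| (312, 4321) | $x=y-y^2-y^3+y^4$ | A063020, true |
| (312, 3241) | $a_k=\#I_k(110,120,210)$ | A279569, true |
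| (312, 1243) | $a_k=(k+2)C_k-C_{k+1}$ | A122368, **false** |
| (231, 4123) | $y=x/(1-y)+x^2y/(1-y)^3$ | none |

For (312, 1243), the values $a_1,\dots,a_7$ are $1,3,11,42,162,627,2431$. The sequence A122368 has generating function $(1-x)(1-2x)/(1-6x+9x^2-3x^3)$ and begins $1,3,11,42,162,627,2430$. The conjecture therefore first fails at length 15.

Write $(z)_\infty=\prod_{n\ge0}(1-zq^n)$.

**Theorem 2.** *The series $A_{312,3241}$, which is also the generating function of class 1953A, is given by the explicit formula (7) below. It is not D-finite. Its coefficients satisfy $a_k\sim\kappa\,(27/4)^kk^{-3/2}$, where*

$$
\kappa=\sqrt{\frac3\pi}\;\frac{1-q^2}{q(2-q)^2}\;
\frac{(q)_\infty^6\,(1/\eta)_\infty^3}{(q\xi)_\infty^6\,(q/\xi)_\infty^2\,(q/\eta)_\infty}\approx0.011168,
$$

$$
q=\frac{19-3\sqrt{33}}8,\qquad \xi=\frac{2q-1}{q(2-q)},\qquad \eta=\frac{4+q}{q(1+4q)}.
$$

The constant agrees with Kotěšovec's numerical value in [13, A279569].

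Section 7 enumerates all remaining pairs, which gives the following classification.

**Theorem 3.** *Let $\sigma\in S_3$ and $\tau\in S_4$, with $\tau$ avoiding $\sigma$. Then $A_{\sigma,\tau}$ is algebraic if and only if $(\sigma,\tau)\ne(312,3241)$.*

Our last result allows any number of patterns of any length. A *class* is a set of permutations closed under taking patterns. A permutation is *separable* if it is built from single points by sums $\oplus$ and skew sums $\ominus$.

**Theorem 4.** *Let $\mathcal C$ be a class of separable permutations that omits $1\,3\,4\cdots(m+2)\,2$ for some $m\ge1$. Then the uniquely sorted permutations in $\mathcal C$ have an algebraic generating function. In particular, this holds for every subclass of $\mathrm{Av}(132)$ and every subclass of $\mathrm{Av}(231)$.*

By Theorem 2, the corresponding statement for $\mathrm{Av}(312)$ is false.

## 2. Admissible permutations

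Permutations are nonempty unless stated otherwise, and are considered up to order isomorphism.

The *word* $w(\pi)=w_1\cdots w_{n-1}$ of $\pi\in S_n$ has $w_i=U$ if $\pi_i>\pi_{i+1}$, and $w_i=D$ otherwise. We view $U$ and $D$ as steps $+1$ and $-1$, and match them as opening and closing brackets. The unmatched letters spell $D^dU^h$, which defines the *deficit* $d(\pi)$ and the *height* $h(\pi)$.

Call $\pi$ *coherent* if $\pi_i<\pi_{j+1}$ whenever $w_i=U$ is matched with $w_j=D$. Call it *admissible* if it is coherent and $d(\pi)=0$.

The first lemma is a form of the descriptions by canonical trees [2] and hook configurations [5, 6].

**Lemma 5.** *The following are equivalent.*

1. *$\pi$ is uniquely sorted.*
2. *Either $\pi=1$, or $\pi=\alpha\beta m$, where $m$ is the maximum, $\alpha$ and $\beta$ are uniquely sorted, and the last entry of $\alpha$ exceeds the first entry of $\beta$.*
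3. *$\pi$ is admissible of height $0$.*

*Proof.* Let $\mathcal T$ be the family generated by the recursion in (2). By induction its members are sorted, since $\alpha=\mathsf s(L)$ and $\beta=\mathsf s(R)$ give $\alpha\beta m=\mathsf s(LmR)$. They also have $(n-1)/2$ descents.

Conversely, consider $\mathsf s(L)\mathsf s(R)m$, of length $n>1$. By induction it has at most $(n-2)/2$ descents if $L$ or $R$ is empty. Otherwise it has at most
$$\frac{|L|-1}2+\frac{|R|-1}2+1=\frac{n-1}2$$
descents, and equality forces membership in $\mathcal T$. By the theorem of [6] quoted above, $\mathcal T$ is the set of uniquely sorted permutations.

In (2) we have $w(\pi)=w(\alpha)Uw(\beta)D$, so members of $\mathcal T$ satisfy (3). Now suppose (3) holds and $n>1$. Factor $w(\pi)=w'Uw''D$ with $w',w''$ Dyck words, and write $\pi=\alpha\beta\pi_n$ accordingly. By induction $\alpha,\beta\in\mathcal T$, so each ends in its maximum. Coherence gives $\pi_n>\max\alpha$, and the final $D$ gives $\pi_n>\max\beta$. Hence $\pi\in\mathcal T$. ∎

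**Lemma 6.**

(a) *$\alpha\oplus\beta$ is coherent if and only if $\alpha$ and $\beta$ are. Its unmatched letters are those of $D^{d(\alpha)}U^{h(\alpha)}D^{d(\beta)+1}U^{h(\beta)}$.*

(b) *$\alpha\ominus\beta$ is coherent if and only if $\alpha$ is coherent and $\beta$ is admissible. It then has deficit $d(\alpha)$ and height $h(\alpha)+h(\beta)+1$.*

(c) *Every 312-avoiding permutation is coherent. It is therefore uniquely sorted if and only if its word is a Dyck word.*

*Proof.* The words in (a) and (b) are $w(\alpha)Dw(\beta)$ and $w(\alpha)Uw(\beta)$. Any new matched pair compares an entry of $\alpha$ with an entry of $\beta$. Such a comparison always succeeds in (a) and always fails in (b). In (b), a new pair exists exactly when $d(\beta)>0$.

For (c), the upper entry of an ascent in a 312-avoider exceeds all earlier entries. ∎

The *series* of a set $X$ of permutations is
$$X(u)=\sum_{\pi\in X\text{ admissible}}x^{\operatorname{asc}(\pi)}u^{h(\pi)}\in\mathbb Q[[x,u]].$$
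It is well defined because an admissible $\pi$ has length $2\operatorname{asc}(\pi)+h(\pi)+1$. By Lemma 5, $X(0)$ counts the uniquely sorted members of $X$.

Put $\Delta X=(X(u)-X(0))/u$. Lemma 6 gives two rules, which we apply only to unique decompositions.

- $X\ominus Y$ has series $uXY$.
- If every member of $Y$ begins with its maximum, then $X\oplus Y$ has series $xY\Delta X$.

For the second rule, note that a coherent permutation beginning with its maximum has deficit $0$, by (b). The decreasing permutations have series $E=1/(1-u)$, and $\Delta E=E$.

**Lemma 7.** *Suppose $F=p\,(1+x\Delta F)$, where $p\in\mathbb Q[[x,u]]$ has constant term $1$. Then $y=xF(0)$ satisfies $y=xp(y)$, and $F=p\,(u-y)/(u-xp)$.*

*Proof.* We have $(u-xp)F=p\,(u-xF(0))$. Substitute for $u$ the unique power series in $x$ satisfying $u=xp(u)$. ∎

## 3. The pairs containing 132 or 231

The 132-avoiders are exactly the skew sums of 132-avoiding *components* that end in their maxima. The 231-avoiders are exactly the sums of 231-avoiding components that begin with their maxima. Both decompositions are unique. An occurrence of a pattern in a sum or skew sum splits along a corresponding decomposition of the pattern.

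In each case below, $F$ denotes the series of the class, so $A=F(0)$. When no forbidden pattern ends in its maximum, the members ending in their maximum have series $1+x\Delta F$.

In $\mathrm{Av}(132,231)$ the maximum is first or last. In $\mathrm{Av}(132,312)$ the last entry is the maximum or the minimum. Both classes therefore have series $V=1+uV+x\Delta V$, and Lemma 7 with $p=E$ gives
$$V=\frac{u-xC}{u-u^2-x}=\frac C{1-uC}.\tag{1}$$

**The pairs (132, 2341) and (132, 4123).** We have $2341=123\ominus1$ and $4123=1\ominus123$. So every component except the last (respectively, the first) must avoid 123, and the exceptional component is any member of the class ending in its maximum.

A 123-avoiding component is $1$ or $\delta\oplus1$ with $\delta$ decreasing. These have series $1+xE$. Lemma 7 applies with $p=1/(1-u(1+xE))$ and gives $y(1-y)^2=x(1-y+y^2)$.

**The pair (132, 4231).** Here $4231=1\ominus12\ominus1$. When there are at least two components, avoidance means that the first avoids 312, the last avoids 231, and the others are single points. The first and last components each have series $1+x\Delta V=(1-u)V$. Hence
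$$F=1+x\Delta F+u(1-u)V^2.$$
Put $u=x$. Since $V(x)=C^2$, we get $A=1+x(1-x)C^4$. Writing $t=xC^2=C-1$, this equals $1+t+t^2+t^3=C(1+x^2C^4)$.

**The pair (231, 1243).** A member of the class has exactly one of the forms
$$1,\qquad 1\ominus\mu,\qquad \mu\oplus1,\qquad \delta\oplus(1\ominus\nu).$$
In the second and third forms, $\mu$ is any member of the class. Since $1243=1\oplus1\oplus21$, the fourth form is in the class exactly when $\delta$ is decreasing and $\nu\in\mathrm{Av}(132,231)$. Thus
$$F=1+uF+x\Delta F+xuEV.$$
Setting $u=xC$ cancels $F(u)$ and gives
$$A=C+\frac{x^2C^4}{1-xC^2}=\frac1{2-C}=\frac12\left(1+\frac1{\sqrt{1-4x}}\right).$$
So $a_k=\binom{2k-1}k$ for $k\ge1$.

**The pairs (231, 4321) and (231, 4123).** Both classes are closed under $\oplus$. Their components are $1$ and $1\ominus\mu$, with $\mu$ in $\mathrm{Av}(231,321)$ and $\mathrm{Av}(231,123)$ respectively. If $M$ is the series of these $\mu$, then Lemma 7 applies with $p=1+uM$.

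The class $\mathrm{Av}(231,321)$ is closed under $\oplus$, and its only admissible components are $1$ and $21$. Lemma 7 with $p=1+u$ gives $M=(1+u)/(1-x)$. Hence $A=1+y(1+y)/(1-x)$, which rearranges to $A+x=(1+xA)^2$.

A member of $\mathrm{Av}(231,123)$ is $1$, or $1\ominus\mu$ with $\mu$ in the same class, or a sum of two decreasing permutations. So $M=1+uM+xE^2$ and $p=E+xuE^3$. This gives the last row of Theorem 1.

## 4. Three algebraic pairs containing 312

The 312-avoiders are exactly the sums of 312-avoiding components that end in their minima. By Lemma 6(c), we must count those whose word is a Dyck word.

### 4.1. The pair (312, 1243)

Call the members of $\mathrm{Av}(132,312)$ *wedges*. Each entry of a wedge is a new maximum or a new minimum, so there is exactly one wedge with any given word.

Appending a new maximum or minimum preserves $\mathrm{Av}(312,1243)$. Given a member that is not a wedge, delete its last entry for as long as that entry is the maximum or minimum. This leaves a unique *core* $\delta\oplus(\nu\ominus1)$, with $\delta,\nu$ nonempty. Such a core is in the class exactly when $\delta$ is decreasing and $\nu$ is a wedge.

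The original permutation therefore has word
$$U^{|\delta|-1}\,D\,w(\nu)\,U\,w',$$
where $w(\nu)$ and $w'$ are arbitrary, and this factorization determines the permutation. So the non-wedges with a given word correspond to the letters $U$ after its first $D$.

A Dyck word of semilength $k$ that starts with exactly $r$ letters $U$ is thus the word of $1+k-r$ members of the class. Inserting a new first peak at one of the $r+1$ vertices of the initial run produces each Dyck word of semilength $k+1$ once. Hence $\sum(r+1)=C_{k+1}$, and
$$a_k=\sum\bigl(k+2-(r+1)\bigr)=(k+2)C_k-C_{k+1}.$$

### 4.2. The pair (312, 2341)

The class is closed under $\oplus$. Its components are $1$ and $\mu\ominus1$ with $\mu\in\mathrm{Av}(312,123)$. Deleting final minima shows that a component is either decreasing or of the form $(\delta_1\oplus\delta_2)\ominus\delta_3$, with all $\delta_i$ decreasing and nonempty.

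Append a $D$ to the word of each component and call the result a *piece*. The pieces are

- $U^iD$ for $i\ge0$, with multiplicity $1$;
- $U^iDU^jD$ for $i\ge0$ and $j\ge1$, with multiplicity $j$, since $|\delta_2|+|\delta_3|=j+1$.

Give each $D$ weight $x$. Then $y=xA$ counts sequences of pieces whose path starts at $0$ and first reaches $-1$ on its last step. No piece goes more than one unit below its starting height.

Let $v$ count the sequences satisfying the same first-passage condition when heights are inspected only at the ends of pieces. A first piece of net height $e$ is followed by $e+1$ such sequences. Therefore
$$v=\frac x{1-v}+\frac{x^2}{(1-v)^3}.$$

In a sequence counted by $y$, the first piece is either $D$ or has $i\ge1$. In the latter case it ends at some height $e\ge0$. Pieces starting at positive height cannot reach $-1$, so the remainder has series $v^ey$. Hence
$$y=x+y\left(\frac x{1-v}+\frac{x^2}{(1-v)^3}\right)=x+yv.$$
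It follows that $A=1/(1-v)$ and $v=xA+x^2A^3$. Thus $A=1+vA=1+xA^2+x^2A^4$.

### 4.3. The pair (312, 4321)

Read a permutation from left to right. Call a value *pending* if it is unread and smaller than some value already read. Avoiding 312 means that whenever a pending value is read, it is the largest one. Given this, avoiding 4321 means that at most two values are ever pending.

Each maximal decreasing run begins with a new maximum, which changes the number of pending values from $a$ to some $c$ with $a\le c\le2$. The run then makes $c-b$ descents, leaving $b$ values pending. Every sequence of such runs from $0$ pending values to $0$ pending values determines exactly one member of the class. Marking descents by $u$, the transfer matrix is
$$
M(u)=\Bigl(\sum_{c=\max(a,b)}^2u^{c-b}\Bigr)_{0\le a,b\le2}
=\begin{pmatrix}1+u+u^2&1+u&1\\u+u^2&1+u&1\\u^2&u&1\end{pmatrix}.
$$

Give each run the path $U^{c-b}D$ and the weight $x$. Let the row vector $\mathbf F(u)$ count possibly empty sequences of runs that start with nothing pending and whose path stays nonnegative. Here $u$ marks the final height, and the coordinate is the final number of pending values.

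The vector $\mathbf v=(v_0,v_1,v_2)=x\mathbf F(0)M(0)$ counts first arrivals at height $-1$, so $v_0=y$. Appending a run gives
$$\mathbf F(u)\bigl(uI-xM(u)\bigr)=(u,0,0)-\mathbf v.\tag{2}$$

Put $u=x/(1-\omega)$ and $\mathbf r=(1,\omega,\omega^2-x)^{\mathsf T}$. Subtracting consecutive rows shows that the three coordinates of $(uI-xM)\mathbf r$ are equal. The last coordinate vanishes when
$$K(\omega):=(\omega-1)(\omega^3-2x\omega)+x^2=0.$$
This quartic has one root $W=1+O(x)$. Its other three roots are distinct Puiseux series, with leading terms $\pm\sqrt{2x}$ and $-x/2$.

Substitute each of these three roots in (2) and multiply by $\mathbf r$. This gives $\mathbf v\mathbf r=x/(1-\omega)$ at all three. Comparing roots and the coefficient of $\omega^3$, we obtain the polynomial identity
$$(1-\omega)\bigl(v_0+v_1\omega+v_2(\omega^2-x)\bigr)-x=-v_2\,\frac{K(\omega)}{\omega-W}.$$
At $\omega=1$ it gives $xv_2=1-W$. At $\omega=0$ it then gives $y=1-W+x/W$.

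Set $g=1-y=W-x/W$. The equation $K(W)/W^2=0$ reads $g^2=W-2x/W$. Hence $x/W=g-g^2$ and $W=2g-g^2$. Multiplying these gives
$$x=g^2(1-g)(2-g)=y-y^2-y^3+y^4.$$

## 5. The pair (312, 3241) and inversion sequences

We express both counts as weighted sums over the Dyck words of semilength $k\ge1$, written
$$w=U^{i_1}D^{j_1}\cdots U^{i_r}D^{j_r}$$
with all exponents positive.

**Permutations.** The class is closed under $\oplus$. Its components are $1$ and $\mu\ominus1$, where $\mu$ avoids 213 and 312, that is, $\mu$ increases and then decreases. There are $\binom{a+b}a$ such $\mu$ with word $D^aU^b$. The pieces, defined as in Section 4.2, are therefore $D$, and $D^aU^{b+1}D$ with multiplicity $\binom{a+b}a$.

In a factorization of $wD$ into pieces, each maximal run of $U$'s lies in its own piece, together with the next $D$. The piece containing $U^{i_{\ell+1}}$ also takes $a$ of the preceding $D$'s, for any $0\le a<j_\ell$. All other $D$'s are single pieces. So the number of permutations with word $w$ is
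$$\prod_{\ell=1}^{r-1}\sum_{a=0}^{j_\ell-1}\binom{a+i_{\ell+1}-1}{a}
=\prod_{\ell=1}^{r-1}\binom{j_\ell+i_{\ell+1}-1}{i_{\ell+1}}.\tag{3}$$

**Inversion sequences.** Let $m\ge m'$ be the two largest entries of $e\in I_k(110,120,210)$, counted with multiplicity, with $m'=0$ if $k=1$. The values that may be appended to $e$ are exactly $m',\dots,k$. Label $e$ by $(p,h)=(m-m',\,k-m)$. The initial label is $(0,1)$, and the extensions of $(p,h)$ have labels
$$(p',h+1)\quad(0\le p'\le p),\qquad\qquad(j,h+1-j)\quad(1\le j\le h).\tag{4}$$

Start with $U$. Record an extension of the first kind by $U$ and one of the second kind by $D^jU$. The current height is then always $h$, and appending $D^h$ at the end gives a Dyck word of semilength $k$.

Along the first run of $U$'s, all labels $p$ are $0$. Along run $\ell+1$, they form an arbitrary weakly decreasing nonnegative sequence of length $i_{\ell+1}$ starting at $j_\ell$. So the number of inversion sequences with word $w$ is
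$$\prod_{\ell=1}^{r-1}\binom{j_\ell+i_{\ell+1}-1}{j_\ell}.$$
Reflecting the Dyck path in a vertical line replaces each valley $D^jU^i$ by $D^iU^j$, and so exchanges this weight with (3). The two totals are equal. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

We turn a kernel equation into a $q$-difference equation. Related $q$-series methods have recently been applied to other classes in [9, 14].

### 6.1. An explicit solution

Let $\Phi(s,t)$ count the nonempty sequences of Section 5 with weight $x^ks^pt^h$. Put $f(t)=\Phi(1,t)$, so that $A=1+f(1)$. Rule (4) gives
$$\Phi(s,t)=xt+xt\,\frac{f(t)-s\Phi(s,t)}{1-s}+xst\,\frac{f(s)-f(t)}{s-t}.$$
Setting $s=1/(1-xt)$ cancels $\Phi$ and leaves
$$(s^2-t)f(t)=(s-1)\bigl(s-t+sf(s)\bigr).\tag{5}$$
Since $h\le k$ and $a_k\le C_{2k}\le16^k$, the series $f$ converges for $|t|\le2$ and $|x|<1/32$.

The substitution $x=q/(1+q)^2$ maps the disc $|q|<1$ conformally onto $\mathbb C\setminus[1/4,\infty)$. For $0<|q|<1$, define
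$$\psi(z)=\frac{(1+q)(1-z)}{1-qz},\qquad P(z)=\frac{(1+q)(1-qz)^3-(1-z)(1-q^2z)^2}{q}.$$
Note that $\psi(q)=1$. If $t=\psi(z)$, then $s=\psi(qz)$, and direct calculation gives
$$s-1=\frac{q(1-z)}{1-q^2z},\qquad s-t=\frac{(1+q)(1-q)^2z}{(1-qz)(1-q^2z)},$$
$$xs(s^2-t)=xs^3-s+1=\frac{q^2P(z)}{(1-q^2z)^3}.$$
For small $q$ and $|z|\le1/2$, put $g(z)=f(\psi(z))$. Equation (5) becomes
$$P(z)g(z)=(1-z)\bigl((1-q)^2z+(1-qz)^2g(qz)\bigr).\tag{6}$$

The cubic $P$ has constant term $1$ and leading coefficient $-q^2$. If $T_1,T_2,T_3$ are the roots of $xT^3-T+1$, then the roots of $P$ satisfy $\psi(qz_i)=T_i$. Thus
$$z_i=\frac{1+q-T_i}{q(1+q-qT_i)},\qquad z_1z_2z_3=q^{-2}.$$
Let $T_1=1+x+3x^2+\cdots=1+q+q^2+O(q^3)$ be the root that is analytic at $0$. Then $z_1=-q+O(q^2)$.

Define
$$N(z)=\prod_{n\ge0}P(q^nz)=\prod_{i=1}^3(z/z_i)_\infty,\qquad
J(z)=(1-q)^2\sum_{n\ge0}q^nz\,\frac{N(q^{n+1}z)}{(q^{n+1}z)_\infty^3}.$$
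By locally uniform convergence, $N(z)$ and $(qz)_\infty^3J(z)$ are holomorphic for $0<|q|<1$ and $z\in\mathbb C$.

Put $G(z)=g(z)N(z)/\bigl((z)_\infty(qz)_\infty^2\bigr)$. Then (6) reads
$$G(z)-G(qz)=(1-q)^2z\,\frac{N(qz)}{(qz)_\infty^3},$$
so $G(z)=G(0)+J(z)$. For small $q$ we have $|z_1|<1/2$, and $N(z_1)=0$ gives $G(z_1)=0$. Hence $G(q)=J(q)-J(z_1)$, and
$$\boxed{\,A=1+\frac{(q)_\infty(q^2)_\infty^2}{N(q)}\bigl(J(q)-J(z_1)\bigr).\,}\tag{7}$$

### 6.2. The difference of two branches

Let $\rho=4/27$. The only finite branch points of the $T_i$ are $0$ and $\rho$. For $0<x<\rho$, we may label the roots so that $T_3<0$ and $1<T_1<T_2$. At $x=\rho$ we have $T_1=T_2=3/2$ and $T_3=-3$.

For $0<x\le\rho$ and $i=1,2$, we have $xT_i^2-T_i+1<0$. So $T_i$ lies between the roots $1+q$ and $(1+q)/q$ of this quadratic. It follows that $z_1,z_2<0$, while $T_3<0$ gives $z_3>1$. Thus no denominator in (7) vanishes on $(0,\rho]$, and the same holds with $z_2$ in place of $z_1$.

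Formula (7) therefore continues $A$ analytically along $(0,\rho)$. Circling $\rho$ once produces the branch $\widetilde A$ given by (7) with $z_2$ in place of $z_1$.

We use Sears' nonterminating $q$-Saalschütz sum in its $q$-integral form [8, (2.10.18)]. Define
$$\int_a^bH(t)\,d_qt=(1-q)\sum_{n\ge0}q^n\bigl(bH(bq^n)-aH(aq^n)\bigr).$$
If $c=abdef$ and no denominator vanishes, then
$$
\int_a^b\frac{(qt/a,\,qt/b,\,ct)_\infty}{(dt,\,et,\,ft)_\infty}\,d_qt
=b(1-q)\frac{(q,\,bq/a,\,a/b,\,c/d,\,c/e,\,c/f)_\infty}{(ad,\,ae,\,af,\,bd,\,be,\,bf)_\infty},
$$
where a list of arguments denotes a product.

Take $a=z_1$, $b=z_2$, $c=q/z_3$ and $d=e=f=q$. The hypothesis $c=abdef$ is exactly $z_1z_2z_3=q^{-2}$, and the integral equals $(J(z_2)-J(z_1))/(1-q)$. Hence, on $(0,\rho)$,
$$
A-\widetilde A=(z_2-z_1)\,
\frac{(q)_\infty^4\,(qz_1/z_2)_\infty\,(qz_2/z_1)_\infty\,(1/z_3)_\infty^3}
{N(q)\,(qz_1)_\infty^3\,(qz_2)_\infty^3}.\tag{8}
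$$

### 6.3. Asymptotics

Put $\varepsilon=\sqrt{1-x/\rho}$. Near $\rho$ we have $T_{1,2}=\frac32\mp\frac{\sqrt3}2\varepsilon+O(\varepsilon^2)$. So $A=\Psi(\varepsilon)$ and $\widetilde A=\Psi(-\varepsilon)$ for a function $\Psi$ analytic at $0$.

At $x=\rho$, the values of $q$, of $z_1=z_2$, and of $z_3$ are the numbers $q,\xi,\eta$ in Theorem 2. With this value of $q$, differentiating the formula for $z_i$ gives
$$z_2-z_1=-\frac{4\sqrt3\,(1-q^2)}{q(2-q)^2}\,\varepsilon+O(\varepsilon^2).$$
By (8),
$$A=\Psi(0)-2\sqrt\pi\,\kappa\,\varepsilon+O(\varepsilon^2),\qquad\kappa>0.$$

By Pringsheim's theorem, $A$ has radius of convergence $\rho$. Its coefficients are nonnegative and it has a finite limit at $\rho$, so it is bounded on $|x|<\rho$.

The root $T_1$ is analytic on $\mathbb C\setminus[\rho,\infty)$, so (7) continues $A$ meromorphically to that domain. Boundedness excludes poles on $|x|=\rho$. Thus $\rho$ is the only dominant singularity, and the transfer theorem [7, Chapter VI] gives $a_k\sim\kappa\rho^{-k}k^{-3/2}$.

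### 6.4. Non-D-finiteness

Suppose $A$ satisfies a nonzero homogeneous linear differential equation with polynomial coefficients. Then so do $\widetilde A$ and $A-\widetilde A$. A meromorphic solution can have poles only at the finitely many zeros of the leading coefficient.

Continue (8) through the upper half-plane to the negative real axis, where $-1<q<0$. There the cubic $xT^3-T+1$ is strictly decreasing in real $T$, so $T_1\in(0,1)$ and $T_2,T_3$ are nonreal. Hence $z_1$ is real and nonzero, while $z_2,z_3$ are nonreal.

Consequently neither $z_2-z_1$ nor any factor in the numerator of (8) vanishes. Every zero of $N(q)$ on the negative axis is therefore a pole of $A-\widetilde A$.

Fix an odd $m\ge3$, and consider the continuous function
$$T_1-\psi(q^m)=T_1-\frac{(1+q)(1-q^m)}{1-q^{m+1}},\qquad -1<q<0.$$
Near $q=0$ it equals $q^2+O(q^3)$, which is positive. As $q\to-1$, we have $x\to-\infty$ and $T_1\to0$, so the function tends to $-2/(m+1)$. It therefore vanishes at some $q_m\in(-1,0)$.

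At $q_m$ we have $z_1=q^{m-1}$, so $N(q)=0$. The points $q_m$ are distinct, because for a fixed $q$ the equation $z_1=q^{m-1}$ determines $m$. Thus $A-\widetilde A$ has infinitely many poles, a contradiction. This proves Theorem 2. ∎

## 7. The remaining pairs and the proof of Theorem 3

If $\tau$ contains $\sigma$, then $\tau$ is redundant and the count is in [5]. Assume from now on that $\tau$ avoids $\sigma$.

By Lemma 5(2), a uniquely sorted permutation of length at least 3 contains 213, and one of length at least 5 contains 2134. So $A=1$ if $\sigma=213$, and $A=1+x$ if $\sigma=123$ or $\tau=2134$. We may now assume $\sigma\in\{132,231,312,321\}$.

**Other patterns $\tau$ ending in 4.** If $\pi=\alpha\beta m$ avoids 1234, then $\alpha,\beta\in\{1,213\}$. Checking these cases shows that the uniquely sorted 1234-avoiders are
$$1,\ 213,\ 21435,\ 31425,\ 32145,\ 32415,\ 42135,\ 4362157,\ 5362147,\ 5462137.$$
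So $A_{\sigma,1234}$ is a polynomial that can be read from this list.

Now let $\tau=\tau'\oplus1$ with $\tau'\in\{132,231,312,321\}$. A uniquely sorted permutation ends in its maximum, so it avoids $\tau$ if and only if it avoids $\tau'$. These cases are in [5]. The series is $C$ if neither $\sigma$ nor $\tau'$ is 321, it is $1+x$ if $\{\sigma,\tau'\}=\{132,321\}$, and it is $1/(1-x)$ otherwise.

**The case $\sigma\in\{132,231,312\}$.** For each $\sigma$, nine patterns $\tau$ avoid $\sigma$ and do not end in 4. Of these 27 pairs, eleven were known and ten are in Theorem 1. For the other six, note that an admissible permutation avoiding 213 is decreasing, since a first $D$ would be matched with the $U$ just before it.

- **(132, 3241) and (132, 4213).** All components except the last (respectively, the first) avoid 213, so they are single points. Lemma 7 with $p=E$ gives $A=C$.
- **(231, 4213).** The admissible components are exactly the decreasing permutations. Again $p=E$ and $A=C$.
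- **(231, 2143).** In an admissible sum of several components, the first contains a descent, so the others are single points. Hence $F=1+uF+x\Delta F$, and (1) gives $A=C$.
- **(312, 2143).** In an admissible core $\delta\oplus(\nu\ominus1)$, the permutation $\delta$ contains a descent, which creates 2143. So the admissible members are exactly the admissible wedges, and $A=C$.
- **(132, 4321).** In a 132-avoider, the lower entry of each descent is smaller than all earlier entries. Hence $k\le2$, and $A=1+x+3x^2$.

**The case $\sigma=321$.** The word contains no $UU$, so it is $(UD)^k$. By Lemma 5, the uniquely sorted 321-avoiders are exactly
$$t_1b_1\cdots t_kb_k\,(2k+1),\qquad t_1<\dots<t_k,\quad b_1<\dots<b_k,\quad b_i<t_i.$$
Read the values $1,\dots,2k$ in order, taking an up step for each $b_i$ and a down step for each $t_i$. This is a bijection to Dyck paths.

Every inversion has the form $(t_i,b_j)$ with $i\le j$. This determines which entries of an occurrence of $\tau$ must be $t$'s and which must be $b$'s, and gives the following table for $k\ge1$.

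| $\tau$ | $\tau$ occurs exactly when | $a_k$ |
|---|---|---|
| 2341, 3412, 4123 | $t_i>b_{i+2}$ for some $i$, that is, the path reaches height 3 | $2^{k-1}$ |
| 2413 | the path has a valley at positive height | $2^{k-1}$ |
| 3142 | $t_i>b_{i+1}$ for some $i$ | $1$ |
| 2143 | the path has a valley | $1$ |
| 1342, 1423 | $t_i>b_{i+1}$ for some $i\ge2$ | $\min(k,2)$ |
| 1243 | $k\ge3$, with occurrence $b_1b_2t_3b_3$ | $1,2,0,0,\dots$ |

Every pair is now enumerated. All the series are algebraic except $A_{312,3241}$, which is not D-finite and hence not algebraic. ∎

## 8. Proof of Theorem 4

We use the following theorem of Notarantonio and Yurkevich [12, Theorem 1]. Consider a finite system
$$F_i=f_i(u)+t\,Q_i,$$
where each $f_i$ is a polynomial, and each $Q_i$ is a polynomial over $\mathbb Q$ in $t$, $u$ and finitely many of the series $\Delta^\ell F_j$ with $\ell\ge0$. Then the system has a unique solution in $\mathbb Q[u][[t]]$, and every $F_i$ is algebraic over $\mathbb Q(t,u)$.

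**Bounding the deficit.** A coherent permutation $\gamma$ of deficit $d$ has an increasing subsequence of length $d+1$. To see this, cut $\gamma$ at its unmatched $D$'s into factors $\gamma_0,\dots,\gamma_d$. By Lemma 5, all factors but the last are uniquely sorted, so they end in their maxima. Each cut is an ascent, so the first entries of the factors increase.

Now let $\alpha\oplus\beta\in\mathcal C$ be coherent, with $\beta$ sum-indecomposable. We claim that $d(\beta)<m$. This is clear if $\beta=1$. Otherwise separability gives $\beta=\gamma\ominus\delta$, and $d(\beta)=d(\gamma)$ by Lemma 6(b). An increasing subsequence of length $m$ in $\gamma$, together with an entry of $\alpha$ and an entry of $\delta$, would form the omitted pattern. This proves the claim.

Let $\mathcal S$ be the set of coherent members of $\mathcal C$ with deficit less than $m$. Each $\pi\ne1$ in $\mathcal S$ is uniquely either $\alpha\oplus\beta$ with $\beta$ sum-indecomposable, or $\alpha\ominus\beta$ with $\beta$ skew-indecomposable. By the claim and Lemma 6, both $\alpha$ and $\beta$ lie in $\mathcal S$.

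**Finitely many types.** The separable permutations contain no infinite antichain [1]. Hence there is an $L$ such that membership of a separable permutation in $\mathcal C$ depends only on its *profile*, the set of patterns of length at most $L$ that it contains. The profiles of $\alpha$ and $\beta$ determine those of $\alpha\oplus\beta$ and $\alpha\ominus\beta$. This device comes from Brignall, Huczynska and Vatter [3].

The *type* of $\pi\in\mathcal S$ records its profile, its deficit, and whether it is a point, a sum or a skew sum. There are finitely many types. For each type $\theta$, put
$$F_\theta=\sum_{\pi\text{ of type }\theta}t^{|\pi|-1}u^{h(\pi)}\in\mathbb Q[u][[t]].$$

**The system.** The type of the single point has series $1$. Let $\alpha$ and $\beta$ range over types $\theta$ and $\theta'$, of deficits $d$ and $d'$, with $\beta$ indecomposable in the appropriate sense. By Lemma 6, the coherent combinations are as follows.

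| Combination | Resulting deficit | Contribution |
|---|---|---|
| $\alpha\ominus\beta$ with $d'=0$ | $d$ | $tuF_\theta F_{\theta'}$ |
| $\alpha\oplus\beta$ with $h(\alpha)>d'$ | $d$ | $tF_{\theta'}\,\Delta^{d'+1}F_\theta$ |
| $\alpha\oplus\beta$ with $h(\alpha)=j\le d'$ | $d+d'+1-j$ | $tF_{\theta'}\,(\Delta^jF_\theta-u\Delta^{j+1}F_\theta)$ |

The last row uses $[u^j]F=\Delta^jF-u\Delta^{j+1}F$.

In each row, the data $\theta,\theta',j$ determine whether the result lies in $\mathcal S$, and if so its type. Summing the contributions to each type gives a finite system of the required form. So every $F_\theta$ is algebraic, and so is its specialization at $u=0$. By Lemma 5, the sum of these specializations over the types of deficit $0$ is the desired generating function evaluated at $x=t^2$.

Finally, 132-avoiders and 231-avoiders are separable and avoid 1342. Their subclasses therefore satisfy the hypothesis with $m=2$. ∎
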